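\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usetikzlibrary{cd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Stab}{Stab}
\newcommand{\C}{\mathcal C}
\newcommand{\HH}{\mathbb H^2}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\wt}{\widetilde}

\title[Pseudo-Anosov subgroups and reducible monodromy]{Pseudo-Anosov subgroups of surface bundle groups with reducible monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Leininger and Russell that, in a fibered 3--manifold group with reducible monodromy, every finitely generated, purely pseudo-Anosov subgroup is convex cocompact. We use only that the monodromy virtually fixes a curve, so the conclusion holds in the surface group extension of any reducible subgroup of the mapping class group.
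\end{abstract}

\maketitle

\section{Introduction}

A subgroup of the mapping class group is \emph{convex cocompact}, in the sense of Farb and Mosher \cite{FMcc}, if its orbits in Teichm\"uller space are quasiconvex. Such a subgroup is finitely generated, and it is \emph{purely pseudo-Anosov}: its elements of infinite order are all pseudo-Anosov. Whether the converse holds is \cite[Question~1.5]{FMcc}. Fibered 3--manifold groups are a natural testing ground, and Leininger and Russell \cite{LR} settled the last open case for these groups, that of reducible monodromy. Our purpose is to give a short proof of their theorem.

Let $S$ be a connected, orientable surface of finite type with $\chi(S)<0$, let $z\in S$, and put $S^z=S\ssm\{z\}$. Write $\Mod(S^z,z)<\Mod(S^z)$ for the stabilizer of the new puncture. For $f\in\Mod(S)$, the fundamental group $\Gamma_f$ of the mapping torus maps to the Birman exact sequence:
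\[
\begin{tikzcd}
1\ar[r]&\pi_1S\ar[r]\ar[d,"="]&\Gamma_f\ar[r]\ar[d,"\mu^z"]&\mathbb Z\ar[r]\ar[d,"n\mapsto f^n"]&1\\
1\ar[r]&\pi_1S\ar[r]&\Mod(S^z,z)\ar[r,"\Phi_*"]&\Mod(S)\ar[r]&1.
\end{tikzcd}
\]

\begin{theorem}[Leininger--Russell]\label{T:reducible}
Let $f\in\Mod(S)$ be reducible and of infinite order. A subgroup of $\mu^z(\Gamma_f)$ is convex cocompact in $\Mod(S^z)$ if and only if it is finitely generated and purely pseudo-Anosov.
\end{theorem}

Some power of a reducible mapping class fixes a curve, so Theorem~\ref{T:reducible} is a special case of the following statement, which is the one we prove.

\begin{theorem}\label{T:main}
Let $G<\Mod(S^z,z)$, and suppose that some essential simple closed curve on $S$ has finite $\Phi_*(G)$--orbit, up to isotopy. Then $G$ is convex cocompact if and only if it is finitely generated and purely pseudo-Anosov.
\end{theorem}

Theorem~\ref{T:main} also covers monodromy of finite order, unless $S$ is a thrice-punctured sphere. In that case $\Mod(S^z)$ acts on its Teichm\"uller space through $\mathrm{PSL}_2(\mathbb Z)$, with finite kernel, and the conclusion is a classical fact about Fuchsian groups. Pseudo-Anosov monodromy was treated by Dowdall, Kent, and Leininger \cite[Theorem~1.1]{DKL}. As in \cite{LR}, we therefore obtain the result for every mapping torus.

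\begin{corollary}
For any $f\in\Mod(S)$, a subgroup of $\mu^z(\Gamma_f)$ is convex cocompact if and only if it is finitely generated and purely pseudo-Anosov.
\end{corollary}

\subsection{Known results}
Theorem~\ref{T:main} was proved by Kent, Leininger, and Schleimer when $\Phi_*(G)$ is trivial \cite{KLS}, by Leininger and Russell when it is infinite cyclic \cite{LR}, and by Ryang when it is free abelian of higher rank \cite{Ryang}. The latter two proofs use subsurface projections to reduce to a finitely generated subgroup of $G\cap\pi_1S$, and then invoke \cite{KLS}. Our argument recovers these three results without using any of them. It also answers \cite[Question~1.2]{Ryang} for all reducible subgroups of $\Mod(S)$.

In other directions, the question of Farb and Mosher has a positive answer for subgroups of certain right-angled Artin groups \cite{KMT}, for subgroups of the genus two Goeritz and handlebody groups \cite{Tsh,CL}, and for all undistorted subgroups \cite{BBKL}.

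\subsection{Proof summary}
We keep the outer framework of \cite{LR}, which adapts that of \cite{KLS}. After passing to finite index, $G$ acts freely on the tree $T$ dual to an invariant curve $\alpha\subset S$, and cocompactly on a subtree $T_G$. It is enough to show that a geodesic of $\HH$ which follows $T_G$ for a long time must, after projection to $S$, cross every simple closed geodesic.

We prove this by looking at self-intersections. To a segment $\sigma\subset T_G$ we attach the simple loops in $\pi_1S$ that move every geodesic following $\sigma$ across itself. These loops are multitwists of $S^z$, and their twisting curves form a set $F(\sigma)$. Convex cocompactness follows once $F(\sigma)$ fills $S^z$ for all long $\sigma$; see \S\ref{S:first}. There are two steps.

The first is a pigeonhole argument: sets of curves attached equivariantly and monotonically to segments of $T_G$ must eventually fill, provided they are eventually nonempty; see Lemma~\ref{L:pigeonhole}. The idea of finding a reducible element by stabilizing the complexity of a subsurface and then applying the pigeonhole principle comes from Bestvina, Bromberg, Kent, and Leininger \cite[Proposition~3.1]{BBKL}; compare also \cite[\S5.4]{LR}.

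The second step shows that $F(\sigma)$ is eventually nonempty. Otherwise some simple geodesic follows $T_G$ forever. A long segment lies in only finitely many translates of $T_G$, and a first return loop of the resulting lamination permutes such a finite set. A power of this multitwist is then conjugate into $G$, which is impossible; see \S\ref{S:loop}. For $G<\pi_1S$, simple geodesics are excluded by a different argument in \cite[Proposition~5.1]{KLS}, an analogue of a theorem of Scott and Swarup \cite{SS}. Counting the cosets that pass through a long segment is familiar from the study of width in \cite{GMRS}.

\section{Preliminaries}

Give $S$ a complete hyperbolic metric of finite area, with universal covering $p\colon\HH\to S$, and fix $\wt z\in p^{-1}(z)$. Geodesics in $\HH$ are complete unless we call them arcs, and two of them \emph{cross} if they meet transversely. A \emph{curve} is an essential simple closed curve, considered up to isotopy. From now on $S$ is assumed to contain a curve.

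\subsection{Curves and filling}
The curve graph $\C(S^z)$ has a vertex for each curve on $S^z$ and an edge for each disjoint pair. It is connected, and pseudo-Anosov elements have unbounded orbits in it \cite{MM}. In particular, no pseudo-Anosov element preserves a nonempty bounded set of curves.

For a set $c$ of curves on $S^z$, let $c^\perp$ be the set of curves having intersection number zero with every member of $c$. If $c$ is nonempty, then $c^\perp$ is bounded. We say that $c$ \emph{fills} if $c^\perp=\emptyset$. A finite set that fills has finite stabilizer in $\Mod(S^z)$. We need the usual bound on chains of subsurfaces in the following form.

\begin{lemma}\label{L:chains}
The length of a chain $c_0^\perp\supsetneq c_1^\perp\supsetneq\dots\supsetneq c_k^\perp$ is bounded in terms of $S$.
\end{lemma}

\begin{proof}
Choose $b_i\in c_{i-1}^\perp\ssm c_i^\perp$ and a curve $a_i\in c_i$ intersecting $b_i$. Then $b_i$ is disjoint from $a_1,\dots,a_{i-1}$. Realize these curves as geodesics on $S^z$, and let $W_i$ be a regular neighborhood of $a_1\cup\dots\cup a_i$ together with its complementary disks and once-punctured disks. The curve $b_i$ can be isotoped off $W_{i-1}$ but not off $W_i$, so the essential subsurfaces $W_i$ increase strictly, up to isotopy. Each step lowers the Euler characteristic, adds an annular component with a new core curve, or attaches annuli along pairs of boundary circles. The first two kinds of step occur boundedly often. The third reduces the number of boundary circles, which is itself bounded.
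\end{proof}

Let $h(c)$ be the greatest length of such a chain starting at $c^\perp$. Then $h(c)=0$ exactly when $c$ fills. If $c\subseteq c'$, then $h(c')\leq h(c)$, with equality only if $(c')^\perp=c^\perp$.

\subsection{The Birman exact sequence}\label{S:Birman}
Point pushing identifies $\pi_1S=\pi_1(S,z)$ with $\ker\Phi_*$; see \cite[\S4.2]{Primer}. Lifting homeomorphisms of $(S,z)$ so that they fix $\wt z$ defines an action of $\Mod(S^z,z)$ on $\partial\HH$, which restricts to the covering action of $\pi_1S$. Thus $\Mod(S^z,z)$ acts on geodesics through their endpoints, preserving the relation of crossing. An element $m$ carries the lifts of a closed geodesic $v$ to the lifts of the geodesic representing $\Phi_*(m)(v)$.

Call $\gamma\in\pi_1S$ \emph{simple} if it is nontrivial and freely homotopic to an embedded loop, possibly a peripheral one. Pushing $z$ around an embedded loop is the product of opposite Dehn twists in the two boundary circles of an annular neighborhood \cite[Fact~4.7]{Primer}. A simple element $\gamma$ is therefore a nontrivial multitwist of $S^z$. It has infinite order, and none of its powers is pseudo-Anosov. Write $\partial\gamma$ for its set of twisting curves, which has one or two elements. As $\partial\gamma$ is the canonical reduction system of $\gamma$ (see \cite{Ivanov}), for every $m\in\Mod(S^z,z)$ and every curve $u$ we have
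\begin{equation}\label{E:twists}
\partial(m\gamma m^{-1})=m(\partial\gamma),\qquad\text{and}\qquad \gamma(u)=u\ \Longrightarrow\ u\in(\partial\gamma)^\perp .
\end{equation}

\subsection{Curves and regions}
For a curve $u$ on $S^z$, let $K_u<\pi_1S$ consist of the classes of loops at $z$ that miss $u$. Equivalently, $K_u$ is the stabilizer of the component of $\HH\ssm p^{-1}(u)$ containing $\wt z$. Pushing $z$ around such a loop does not move $u$, so $K_u$ fixes $u$. Let $\Lambda_u\subset\partial\HH$ be the set of fixed points of nontrivial elements of $K_u$, and note that $\Lambda_{m(u)}=m(\Lambda_u)$. The next lemma collects some elementary facts, essentially from \cite[\S3]{KLS}.

\begin{lemma}\label{L:regions}
Let $u,u'$ be curves on $S^z$.
\begin{enumerate}
\item\label{I:adjacent} If $u$ and $u'$ are disjoint, then $\Lambda_u\cap\Lambda_{u'}\neq\emptyset$.
\item\label{I:cross} If a geodesic $\ell$ has both endpoints in $\Lambda_u$, and $\gamma\ell$ crosses $\ell$ for some $\gamma\in\pi_1S$, then $\gamma\in K_u$.
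\item\label{I:realize} If $v\subset S$ is a simple closed geodesic and $R$ is a component of $\HH\ssm p^{-1}(v)$, then $\Stab_{\pi_1S}(R)=K_w$ for some curve $w$ on $S^z$.
\end{enumerate}
\end{lemma}

\begin{proof}
An essential curve on $S^z$ cannot bound a disk in $S$. Hence the component of $S\ssm(u\cup u')$ containing $z$ carries a nontrivial element of $\pi_1S$, parallel to $u$ or $u'$. This element lies in $K_u\cap K_{u'}$, which gives \eqref{I:adjacent}.

For \eqref{I:cross}, if $u$ is peripheral in $S$, then it bounds a once-punctured disk containing $z$. In this case $\Lambda_u$ is a single point and there is no such $\ell$. Otherwise, lifting an isotopy of $S$ from $u$ to a geodesic $v$ shows that $K_u$ is the stabilizer of a component $R$ of $\HH\ssm p^{-1}(v)$. By convexity, $\ell\subset\overline R$. If $\gamma R\neq R$, then $\ell$ and $\gamma\ell$ lie in opposite closed half-planes bounded by a lift of $v$, and so do not cross.

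For \eqref{I:realize}, join a point of $R$ to $\wt z$ by a path, and take an isotopy of $S$ that drags the initial point along the projected path. Let $w$ be the final image of $v$. The lifted isotopy commutes with $\pi_1S$ and takes $R$ to the component of $\HH\ssm p^{-1}(w)$ containing $\wt z$.
\end{proof}

\subsection{Simple geodesics}
We use the following part of the structure theory of geodesic laminations. Closed geodesics are allowed, both for $p(\ell)$ and for $\lambda$.

\begin{theorem}[{see \cite[\S I.4]{CEG}}]\label{T:laminations}
Let $\ell$ be a geodesic such that $p(\ell)$ has no transverse self-intersection. The closure of $p(\ell)$ is a geodesic lamination. Each end of $p(\ell)$ either exits a cusp, or has as its accumulation set a compact minimal sublamination $\lambda$. In the second case, every half-leaf of $\lambda$ accumulates on all of $\lambda$.
\end{theorem}

\subsection{Convex cocompactness}
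We work with the criterion of Kent--Leininger and Hamenst\"adt.

\begin{theorem}[\cite{KL,Ham}]\label{T:criterion}
A subgroup $G<\Mod(S^z)$ is convex cocompact exactly when it is finitely generated and an orbit map $G\to\C(S^z)$ is a quasi-isometric embedding.
\end{theorem}

It follows that convex cocompactness can be checked on a subgroup of finite index. Since reducible elements have bounded orbits, the ``only if'' direction of Theorem~\ref{T:main} follows as well.

\section{Set up}

For the rest of the paper, $G$ is a finitely generated, purely pseudo-Anosov group satisfying the hypothesis of Theorem~\ref{T:main}. We may assume that $G$ is infinite. Mapping class groups are virtually torsion free, so after passing to finite index we may also assume that every nontrivial element of $G$ is pseudo-Anosov, and that $\Phi_*(G)$ fixes a curve $\alpha$. Realize $\alpha$ as a geodesic, and set
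\[
\Gamma=\Phi_*^{-1}\big(\Stab_{\Mod(S)}(\alpha)\big).
\]
This group contains both $G$ and $\pi_1S$.

\subsection{The trees $T$ and $T_G$}
Let $T$ be the tree dual to $p^{-1}(\alpha)$. The group $\Gamma$ permutes the lifts of $\alpha$ and preserves the way they separate one another, so it acts on $T$. For an edge $e$, let $\wt\alpha_e$ be the dual lift and let $\gamma_e$ generate its stabilizer in $\pi_1S$. Then $\gamma_e$ is simple, and $\partial\gamma_{m(e)}=m(\partial\gamma_e)$ for $m\in\Gamma$.

\begin{lemma}
The action of $G$ on $T$ is free.
\end{lemma}

\begin{proof}
If $g\neq1$ fixes a point, then $g^2$ fixes a vertex $t$. By Lemma~\ref{L:regions}\eqref{I:realize}, there is a curve $w$ with $\gamma_e\in K_w$ for all edges $e$ at $t$. By \eqref{E:twists}, the union of the corresponding sets $\partial\gamma_e$ lies within distance $1$ of $w$. The pseudo-Anosov element $g^2$ preserves this nonempty bounded set, a contradiction.
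\end{proof}

Fix an edge $e_0$ and a finite subtree containing $e_0$ and its images under a finite generating set of $G$. The union of the $G$--translates of this subtree is a tree $T_G$ on which $G$ acts freely and cocompactly. Hence $T_G$ is infinite and locally finite, and orbit maps $G\to T_G$ are quasi-isometries.

\subsection{Segments and forced loops}
A \emph{segment} is a finite geodesic edge path in $T$, and a \emph{line} is a bi-infinite one. For each $n$, the segments of length $n$ in $T_G$ fall into finitely many $G$--orbits. Given a geodesic $\ell\subset\HH$, the edges $e$ for which $\ell$ crosses $\wt\alpha_e$ form a geodesic in $T$, possibly empty or infinite. We say that $\ell$ \emph{traverses} each segment or line made of such edges. Traversing a given segment is an open condition on $\ell$.

\begin{definition}
A segment $\sigma$ \emph{forces} a simple element $\gamma\in\pi_1S$ if $\gamma\ell$ crosses $\ell$ for every geodesic $\ell$ traversing $\sigma$. Let $F(\sigma)$ be the union of the sets $\partial\gamma$ over all simple $\gamma$ forced by $\sigma$.
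\end{definition}

If $\sigma\subseteq\sigma'$, then $F(\sigma)\subseteq F(\sigma')$. Since $\Gamma$ preserves crossing, $F(m\sigma)=mF(\sigma)$ for $m\in\Gamma$.

\section{Reduction to the existence of a forced loop}

In this section we show that Theorem~\ref{T:main} holds if $F(\sigma)$ fills for all long segments $\sigma\subset T_G$, and then that it suffices for these sets to be nonempty.

\subsection{First reduction}\label{S:first}

\begin{proposition}\label{P:fills}
There is an $L>0$ such that $F(\sigma)$ fills for every segment $\sigma\subset T_G$ of length at least $L$.
\end{proposition}

The deduction of the theorem is a version of the chain argument of \cite[\S6]{KLS} and \cite[\S4.1]{LR}, carried out on the circle at infinity.

\begin{proof}[Proof of Theorem~\ref{T:main} assuming Proposition~\ref{P:fills}]
We first bound the contribution of a single curve.

\begin{claim}\label{C:short}
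For any curve $w$ on $S^z$, a geodesic $\ell$ with both endpoints in $\Lambda_w$ traverses fewer than $L$ edges of $T_G$.
\end{claim}

\begin{proof}
Otherwise $\ell$ traverses a segment $\sigma\subset T_G$ of length $L$, because $T_G$ is a subtree. Every element forced by $\sigma$ lies in $K_w$ by Lemma~\ref{L:regions}\eqref{I:cross}, and so fixes $w$. Then \eqref{E:twists} gives $w\in F(\sigma)^\perp$, contrary to Proposition~\ref{P:fills}.
\end{proof}

Let $\xi$ be an endpoint of $\wt\alpha_{e_0}$. By Lemma~\ref{L:regions}\eqref{I:realize} there is a curve $u$ with $\gamma_{e_0}\in K_u$, so that $\xi\in\Lambda_u$. Given $g\in G$, let $u=u_0,\dots,u_k=g(u)$ be a geodesic in $\C(S^z)$. Put $\xi_0=\xi$ and $\xi_{k+1}=g(\xi)$, and use Lemma~\ref{L:regions}\eqref{I:adjacent} to choose $\xi_i\in\Lambda_{u_{i-1}}\cap\Lambda_{u_i}$ for $1\leq i\leq k$. Thus $\xi_i,\xi_{i+1}\in\Lambda_{u_i}$ for $0\leq i\leq k$.

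Let $e$ be an edge strictly between $e_0$ and $g(e_0)$; it belongs to $T_G$. Distinct lifts of $\alpha$ have no common endpoint, so $\wt\alpha_e$ separates $\xi_0$ from $\xi_{k+1}$. Therefore $\wt\alpha_e$ either ends at one of $\xi_1,\dots,\xi_k$, or separates some $\xi_i$ from $\xi_{i+1}$. The first alternative holds for at most $k$ edges, and by Claim~\ref{C:short} the second holds for at most $(k+1)L$. Writing $x$ for the midpoint of $e_0$, we get
\[
d_T(x,g(x))\leq k+(k+1)L+1=(L+1)\big(d_{\C(S^z)}(u,g(u))+1\big).
\]
Since $G\to T_G$ is a quasi-isometry, word length in $G$ is bounded above by a linear function of $d_{\C(S^z)}(u,g(u))$. The orbit map $g\mapsto g(u)$ is also Lipschitz, as $G$ is finitely generated. Theorem~\ref{T:criterion} now shows that $G$ is convex cocompact.
\end{proof}

\subsection{Second reduction}
The following weaker statement will be proved in \S\ref{S:loop}.

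\begin{proposition}\label{P:nonempty}
Every sufficiently long segment of $T_G$ forces a simple element.
\end{proposition}

Proposition~\ref{P:fills} follows from Proposition~\ref{P:nonempty} by taking $c=F$ in the next lemma.

\begin{lemma}\label{L:pigeonhole}
Suppose each segment $\sigma\subset T_G$ is assigned a set $c(\sigma)$ of curves on $S^z$, so that $c(g\sigma)=gc(\sigma)$ for $g\in G$, and $c(\sigma)\subseteq c(\sigma')$ whenever $\sigma\subseteq\sigma'$. If $c(\sigma)$ is nonempty for all sufficiently long $\sigma$, then it fills for all sufficiently long $\sigma$.
\end{lemma}

\begin{proof}
With $h$ as defined after Lemma~\ref{L:chains}, let $h_n$ be the maximum of $h(c(\sigma))$ over segments $\sigma\subset T_G$ of length $n$. This is a nonincreasing sequence of nonnegative integers. Fix $n$ so large that the sequence is constant from $n$ on, and that $c$ is nonempty on all segments of length $n$. Let $N$ be the number of $G$--orbits of segments of length $n$.

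Choose $\sigma$ of length $n+N$ with $h(c(\sigma))=h_{n+N}=h_n$. Each subsegment $\tau\subset\sigma$ of length $n$ satisfies
\[
h_n=h(c(\sigma))\leq h(c(\tau))\leq h_n,
\]
and hence $c(\tau)^\perp=c(\sigma)^\perp$. There are $N+1$ such subsegments, so two of them are $\tau$ and $g\tau$ for some nontrivial $g\in G$. Then
\[
g\big(c(\sigma)^\perp\big)=g\big(c(\tau)^\perp\big)=c(g\tau)^\perp=c(\sigma)^\perp.
\]
The set $c(\sigma)^\perp$ is bounded and $g$ is pseudo-Anosov, so this set is empty. Thus $h_n=0$, and $c$ fills on every segment of length at least $n$.
\end{proof}

\section{Finding a forced loop}\label{S:loop}

It remains to prove Proposition~\ref{P:nonempty}. The main point is that a geodesic traversing a line of $T_G$ cannot project to a simple geodesic.

\subsection{Translates of $T_G$}
For any segment $\sigma\subset T$, define
\[
P(\sigma)=\{\,mG\in\Gamma/G\mid\sigma\subset mT_G\,\}.
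\]
Then $P(m\sigma)=mP(\sigma)$ for $m\in\Gamma$, and $P(\sigma')\subseteq P(\sigma)$ whenever $\sigma\subseteq\sigma'$.

\begin{lemma}\label{L:finite}
The set $P(\sigma)$ is finite for every sufficiently long segment $\sigma\subset T$.
\end{lemma}

\begin{proof}
If $P(\sigma)$ is nonempty, we may translate and assume that $\sigma\subset T_G$. The finite set of curves $c(\sigma)=\bigcup_{e\subset\sigma}\partial\gamma_e$ is invariant under $\Stab_\Gamma(\sigma)$. By Lemma~\ref{L:pigeonhole} it fills once $\sigma$ is long enough, and then $\Stab_\Gamma(\sigma)$ is finite.

Send $mG\in P(\sigma)$ to the $G$--orbit of the segment $m^{-1}\sigma\subset T_G$. This map has finitely many values. If $m_1^{-1}\sigma=gm_2^{-1}\sigma$ with $g\in G$, then $m_1gm_2^{-1}$ stabilizes $\sigma$ and takes $m_2G$ to $m_1G$. Each fiber therefore lies in one orbit of $\Stab_\Gamma(\sigma)$, and so is finite.
\end{proof}

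\subsection{First return loops}

\begin{lemma}\label{L:not simple}
If a geodesic $\ell$ traverses a line of $T_G$, then $p(\ell)$ has a transverse self-intersection.
\end{lemma}

\begin{proof}
Suppose not. An end of $p(\ell)$ crosses $\alpha$ at arbitrarily late times, so by Theorem~\ref{T:laminations} it accumulates on a compact minimal lamination $\lambda$ that meets $\alpha$. The curve $\alpha$ is not a leaf of $\lambda$, since it crosses $p(\ell)$. Thus $\lambda$ meets $\alpha$ transversely, and every half-leaf of $\lambda$ crosses $\alpha$ infinitely often.

Let $\ell'$ be a lift of a leaf of $\lambda$. It traverses arbitrarily long segments, and it is a limit of $\pi_1S$--translates of $\ell$. Any segment $\sigma$ traversed by $\ell'$ is therefore traversed by a translate of $\ell$, so $P(\sigma)\neq\emptyset$. By Lemma~\ref{L:finite}, we can choose $\sigma$ among these segments so that $P(\sigma)$ is finite and of least possible cardinality.

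\begin{claim}\label{C:return}
There is a simple element $\gamma\in\pi_1S$ such that $\ell'$ traverses $\gamma\sigma$.
\end{claim}

\begin{proof}
Let $J$ be a compact geodesic arc crossing $\ell'$ at a point $x$ in the interior of $J$. No $\pi_1S$--translate of $\ell'$ crosses $\ell'$, so a translate that passes near $x$ has its endpoints near those of $\ell'$. We may therefore take $J$ so short that $p|_J$ is injective and every translate of $\ell'$ meeting $J$ traverses $\sigma$.

A half-leaf of $\lambda$ starting at $p(x)$ accumulates on $p(x)$, so it returns to $p(J)$. Follow it until its first return, and close it up along $p(J)$. The result is an embedded loop. In $\HH$, the first return occurs at a point of $\ell'\cap\gamma J$, where $\gamma\in\pi_1S$ represents the free homotopy class of this loop. Since $\ell'$ meets $J$ only once, $\gamma\neq1$, and so $\gamma$ is simple. Finally, $\gamma^{-1}\ell'$ meets $J$ and hence traverses $\sigma$.
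\end{proof}

Let $\sigma'$ be a segment traversed by $\ell'$ that contains both $\sigma$ and $\gamma\sigma$. By the minimality of $P(\sigma)$,
\[
P(\sigma)=P(\sigma')\subseteq P(\gamma\sigma)=\gamma P(\sigma).
\]
So $\gamma$ permutes the finite nonempty set $P(\sigma)$, and $\gamma^kmG=mG$ for some $k\geq1$ and $m\in\Gamma$. But then $m^{-1}\gamma^km$ is a nontrivial multitwist in $G$, a contradiction.
\end{proof}

\subsection{From lines to segments}
A compactness argument now finishes the proof of Theorem~\ref{T:main}, and with it that of Theorem~\ref{T:reducible}.

\begin{proof}[Proof of Proposition~\ref{P:nonempty}]
Suppose that arbitrarily long segments of $T_G$ force no simple element. This property passes to subsegments and to $G$--translates. Since $T_G$ is locally finite and $G$ acts cocompactly, a diagonal argument gives a line of $T_G$ none of whose segments forces a simple element. The lifts of $\alpha$ dual to this line are nested and leave every compact set, so they converge to one point of $\partial\HH$ in each direction. The geodesic $\ell$ joining these two points traverses the line.

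By Lemma~\ref{L:not simple}, $p$ fails to be injective on some compact arc of $\ell$. In this arc, choose distinct points $x,y$ with $p(x)=p(y)$ that are as close together as possible, and write $y=\gamma x$ with $\gamma\in\pi_1S$. Then $p([x,y])$ is an embedded loop, so $\gamma$ is simple. If $\gamma\ell=\ell$, then $p(\ell)$ would be a simple closed geodesic, which Lemma~\ref{L:not simple} excludes. Hence $\gamma\ell$ crosses $\ell$ at $y$.

Crossing is an open condition, so $\gamma\ell'$ crosses $\ell'$ for all geodesics $\ell'$ in some neighborhood of $\ell$. The lifts of $\alpha$ dual to the line converge to the endpoints of $\ell$, so the line has a segment $\sigma$ such that every geodesic traversing $\sigma$ lies in this neighborhood. Then $\sigma$ forces $\gamma$, a contradiction.
\end{proof}

\begin{thebibliography}{GMRS98}

\bibitem[BBKL20]{BBKL} M.~Bestvina, K.~Bromberg, A.~Kent, and C.~J. Leininger. Undistorted purely pseudo-Anosov groups. \emph{J. Reine Angew. Math.}, 760:213--227, 2020.

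\bibitem[CEG06]{CEG} R.~D. Canary, D.~B.~A. Epstein, and P.~L. Green. Notes on notes of Thurston. In \emph{Fundamentals of hyperbolic geometry: selected expositions}, London Math. Soc. Lecture Note Ser. 328. Cambridge Univ. Press, 2006.

\bibitem[CL23]{CL} M.~Chesser and C.~J. Leininger. Purely pseudo-Anosov subgroups of the genus two handlebody group. arXiv:2304.02570, 2023.

\bibitem[DKL14]{DKL} S.~Dowdall, A.~Kent, and C.~J. Leininger. Pseudo-Anosov subgroups of fibered 3-manifold groups. \emph{Groups Geom. Dyn.}, 8:1247--1282, 2014.

\bibitem[FM02]{FMcc} B.~Farb and L.~Mosher. Convex cocompact subgroups of mapping class groups. \emph{Geom. Topol.}, 6:91--152, 2002.

\bibitem[FM12]{Primer} B.~Farb and D.~Margalit. \emph{A primer on mapping class groups}. Princeton Univ. Press, 2012.

\bibitem[GMRS98]{GMRS} R.~Gitik, M.~Mitra, E.~Rips, and M.~Sageev. Widths of subgroups. \emph{Trans. Amer. Math. Soc.}, 350:321--329, 1998.

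\bibitem[Ham05]{Ham} U.~Hamenst\"adt. Word hyperbolic extensions of surface groups. arXiv:math/0505244, 2005.

\bibitem[Iva92]{Ivanov} N.~V. Ivanov. \emph{Subgroups of Teichm\"uller modular groups}. Transl. Math. Monogr. 115. Amer. Math. Soc., 1992.

\bibitem[KL08]{KL} A.~Kent and C.~J. Leininger. Shadows of mapping class groups: capturing convex cocompactness. \emph{Geom. Funct. Anal.}, 18:1270--1325, 2008.

\bibitem[KLS09]{KLS} A.~Kent, C.~J. Leininger, and S.~Schleimer. Trees and mapping class groups. \emph{J. Reine Angew. Math.}, 637:1--21, 2009.

\bibitem[KMT17]{KMT} T.~Koberda, J.~Mangahas, and S.~J. Taylor. The geometry of purely loxodromic subgroups of right-angled Artin groups. \emph{Trans. Amer. Math. Soc.}, 369:8179--8208, 2017.

\bibitem[LR23]{LR} C.~J. Leininger and J.~Russell. Pseudo-Anosov subgroups of general fibered 3-manifold groups. \emph{Trans. Amer. Math. Soc. Ser. B}, 10, 2023. arXiv:2204.04111.

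\bibitem[MM99]{MM} H.~A. Masur and Y.~N. Minsky. Geometry of the complex of curves I: Hyperbolicity. \emph{Invent. Math.}, 138:103--149, 1999.

\bibitem[Rya25]{Ryang} J.~Ryang. Pseudo-Anosov subgroups of surface bundles over tori. arXiv:2505.07848, 2025.

\bibitem[SS90]{SS} G.~P. Scott and G.~A. Swarup. Geometric finiteness of certain Kleinian groups. \emph{Proc. Amer. Math. Soc.}, 109:765--768, 1990.

\bibitem[Tsh21]{Tsh} B.~Tshishiku. Convex-cocompact subgroups of the Goeritz group. arXiv:2109.06981, 2021.

\end{thebibliography}

\end{document}
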